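\documentclass{article}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!\tau}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
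\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Branching rules for level-zero extremal weight modules\\
and arc spaces of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decompose the ring of functions on the arc space of a smooth affine factorial spherical variety. Its highest weight vectors are the polynomials in the Taylor coefficients of the classical ones, and it has a filtration built from dual global Weyl modules if and only if the variety has no color of type $2a$. This yields Gelfand--Tsetlin branching rules for the global Weyl modules of the orthogonal current algebras. Passing to quantum affine algebras, we obtain branching rules for level-zero extremal weight modules of arbitrary weight in types $A$, $C$ and $D$. Finally, in all untwisted types, we determine the Levi subalgebras for which every restriction is filtered by extremal weight modules. They are $A_k\subset A_n$ and $C_k\subset C_n$.
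\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and $U_q(\widehat{\g})$ its untwisted quantum affine algebra. To each dominant weight $\lambda$ of $\g$ is attached Kashiwara's level-zero \emph{extremal weight module} $V(\lambda)$ \cite{Kas1,Kas2}. Its counterpart for the current algebra $\g[t]$ is the \emph{global Weyl module} $\W(\lambda)$ \cite{CP}, whose character is a $q$-Whittaker function. These modules resemble the Weyl modules of a reductive group in positive characteristic. The restriction of one of the latter to a Levi subgroup is always filtered by Weyl modules \cite{Don,Mat}. Our subject is the corresponding \emph{branching problem} for $V(\lambda)$ and $\W(\lambda)$.

Chari and Loktev \cite{CL} filtered the local Weyl modules of $\mathfrak{sl}_{n+1}[t]$ by those of $\mathfrak{sl}_n[t]$, and Ravinder \cite{Rav} did the same for $\mathfrak{sp}_{2n}\supset\mathfrak{sp}_{2n-2}$. For other Levi subalgebras in classical types, Fourier \cite{Fou} studied the submodule generated by the highest weight vector. On the quantum side, Nakaoka \cite{Nak} decomposed the restriction of $V(\lambda)$ from $U_q(\widehat{\mathfrak{sl}}_{n+1})$ to $U_q(\widehat{\mathfrak{sl}}_n)$ when $\lambda$ is a multiple of a fundamental weight, and found the two extreme summands for general $\lambda$.

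Those filtrations are constructed from explicit vectors. We instead treat branching as a case of a wider problem, that of decomposing the functions on the arc space $X[[t]]$ of a spherical variety $X$. For $X$ a group or a space of matrices, this problem was solved by Feigin, Khoroshkin and Makedonskyi \cite{FKM}. We solve it for every smooth affine factorial $X$.

To state the results, put
\[
R_\ba=\bigotimes_{i=1}^d\C[z_{i,1},\dots,z_{i,a_i}]^{\mathfrak S_{a_i}}\qquad(\ba=(a_1,\dots,a_d)\in\Z_{\ge0}^d).
\]
The highest weight space $R_\mu$ of $\W(\mu)$ is a ring of this form, and $\W(\mu)$ is a free right $R_\mu$-module. Let $G$ be a connected reductive group with simply connected derived group, and $B=TN$ a Borel subgroup.

\begin{theorem}[= Theorem \ref{sph}]\label{A}
Let $X$ be a smooth affine spherical $G$-variety whose coordinate ring is factorial and has only constant units. Let $f_1,\dots,f_d$ be equations of the $B$-stable prime divisors, and $\mu_1,\dots,\mu_d$ their weights.
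\begin{enumerate}
\item The ring $\OO(X[[t]])^{N[[t]]}$ is the polynomial ring in the Taylor coefficients of $f_1,\dots,f_d$.
\item The successive quotients of the filtration of $\OO(X[[t]])$ by highest weights are the graded duals of
\[
\W(\mu)\otimes_{R_\mu}R_\ba\qquad\bigl(\ba\in\Z_{\ge0}^d,\ \mu=\textstyle\sum_ia_i\mu_i\bigr)
\]
if and only if $\langle\alpha^\vee,\mu_i\rangle\le1$ for all $i$ and all simple roots $\alpha$.
\end{enumerate}
\end{theorem}

In Luna's terminology, the last condition says that $X$ has no color of type $2a$. Letting a subgroup act on one side of a group, we obtain the following rule. Its orthogonal cases are, to our knowledge, new.

\begin{theorem}[= Theorem \ref{GT}]
Let $(G,K)$ be $(SL_{n+1},GL_n)$ or $(Spin_{r+1},Spin_r)$ with $r\ge3$. The restriction of $\W(\lambda)$ to the current algebra of $K$ has a finite filtration with one quotient $\W_K(\mu)\otimes_{R_\mu}R_\ba$ for each $\mu$ interlacing $\lambda$. Here $\ba$ lists the differences in the interlacing inequalities.
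\end{theorem}

A subset $J$ of the nodes of $\g$ determines a semisimple subalgebra $\g_J$ and a homomorphism $\Psi_J$ from its quantum loop algebra to that of $\g$. Let $V_J(\mu)$ be the extremal weight modules of the former, and $\bR_\mu$ their highest weight spaces. Let $\Lambda_s$ be the space of symmetric Laurent polynomials in $s$ variables.

\begin{theorem}[= Corollary \ref{ACD} + Theorem \ref{AC}]
Let $\g$ be of type $A_n$, $C_n$ or $D_n$, and $J=\{2,\dots,n\}$. For every dominant $\lambda$, the module $\Psi_J^*V(\lambda)$ has a finite filtration with quotients $V_J(\mu)\otimes_{\bR_\mu}\bH_\mu$, where $\bH_\mu$ is a localization of a $q$-deformation of the multiplicity space for the current algebra. In types $A$ and $C$ these quotients are
\[
V_J(\mu)\otimes\Lambda_s\otimes M_{\lambda\mu},
\]
where $M_{\lambda\mu}$ is a finite-dimensional graded space with an explicit character in terms of Gaussian binomials.
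\end{theorem}

\begin{theorem}[= Theorem \ref{class}]
Let $\g$ be any simple Lie algebra and $J$ a nonempty proper set of nodes. Then $\Psi_J^*V(\lambda)$ is filtered by direct sums of extremal weight modules for every $\lambda$ if and only if $\g$ is of type $A$ and $J$ is connected, or $\g$ is of type $C_n$ and $J=\{l,l+1,\dots,n\}$.
\end{theorem}

Two things are left open. We do not classify the $J$ that admit the weaker kind of filtration found in type $D$; it fails for $B_n\supset B_{n-1}$ (Remark \ref{typeB}). Also, in type $D$ we compute the multiplicities only after summing over the characters of the center of the Levi subgroup.

Several of our tools are borrowed. The filtration by highest weights goes back to Popov and Grosshans \cite{Pop,Gro}, and the $\Ext$ criterion for it is a form of Donkin's criterion (see \cite{Kle}). Invariants of arc spaces were compared with classical invariants by Linshaw, Schwarz and Song \cite{LSS}. The main new step is a Mittag-Leffler argument that reduces Theorem \ref{A} to varieties with at most two $B$-stable divisors.

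Section 2 recalls Weyl modules and sets up the filtrations. Section 3 proves Theorem \ref{A}. Section 4 derives the branching rules for current algebras. Section 5 transfers them to extremal weight modules and proves the classification.

\section{Weyl modules and standard filtrations}

\subsection{Weyl modules}

Let $G$ be a connected reductive group over $\C$ whose derived group $G'$ is simply connected, and put $\g=\operatorname{Lie}G'$. We fix $B=TN$ and write $P$ for the character lattice of $T$, $\alpha_i$ $(i\in I)$ for the simple roots, $E_\alpha,F_\alpha$ for root vectors, $\n$ and $\n^-$ for the positive and negative nilpotent subalgebras, and $V_0(\lambda)$ for the simple $G$-modules.

A \emph{module} is a $\Z$-graded $\g[t]$-module with a compatible rational action of $G$ in each degree. We put $\ch M=\sum\dim M_{\nu,k}\,x^\nu\tau^k$ and compare characters coefficientwise. The graded dual $M^\vee$ is a module through the anti-involution exchanging $E_{\alpha_i}\otimes t^r$ and $F_{\alpha_i}\otimes t^r$. It has the same weights as $M$ and opposite degrees. The groups $\Ext^k$ are taken among graded $\g$-integrable $\g[t]$-modules and are summed over all shifts of degree.

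We write $p_{i,r}=\sum_\nu z_{i,\nu}^r\in R_\ba$ and $(\tau)_\ba=\prod_i\prod_{r=1}^{a_i}(1-\tau^r)$, so that $\ch R_\ba=1/(\tau)_\ba$. For a dominant weight $\lambda$, put $m_i=\langle\alpha_i^\vee,\lambda\rangle$, and write $R_\lambda$ and $(\tau)_\lambda$ when $\ba=(m_i)_{i\in I}$.

The global Weyl module $\W(\lambda)$ is generated by a vector $v_\lambda$ of weight $\lambda$ and degree $0$, with relations $\n[t]v_\lambda=0$ and $F_{\alpha_i}^{m_i+1}v_\lambda=0$. Any vector of weight $\lambda$ in a module that is killed by $\n[t]$ generates a quotient of $\W(\lambda)$.

\begin{theorem}\label{weyl}
\begin{enumerate}
\item \textup{\cite{CP,CL,FL,Nao}} We have $\W(\lambda)_\lambda\cong R_\lambda$, with $\alpha_i^\vee\otimes t^r$ acting by $p_{i,r}$. The resulting right action of $R_\lambda$ on $\W(\lambda)$ is free of finite rank. The local Weyl modules $W(\lambda)=\W(\lambda)\otimes_{R_\lambda}\C$ satisfy $\dim W(\lambda+\lambda')=\dim W(\lambda)\dim W(\lambda')$.
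\item \textup{\cite{CI}} The character of $W(\lambda)$ is the Macdonald polynomial $P_\lambda(x;\tau,0)$.
\item \textup{\cite{CI,Kho,Kle}} We have $\Ext^k(\W(\nu),W(\mu)^\vee)=0$ for all $k>0$ and all $\nu,\mu$.\qed
\end{enumerate}
\end{theorem}

If $\langle\theta^\vee,\lambda\rangle\le1$ for the highest root $\theta$ of each simple factor of $\g$, then $(F_\theta\otimes t)v_\lambda=0$ in $W(\lambda)$ by the case of $\mathfrak{sl}_2$. Applying $\n$ shows that $\g\otimes t$ kills $v_\lambda$. Thus
\begin{equation}\label{simple}
\langle\theta^\vee,\lambda\rangle\le1\ \text{ for each such }\theta\quad\Longrightarrow\quad W(\lambda)=V_0(\lambda).
\end{equation}

\subsection{Standard modules}

Let $\mathcal C$ be the category of modules with finitely many weights, finite-dimensional graded pieces, and degrees bounded below. We order $P$ by an injective homomorphism $P\to\mathbb R$ that is positive on the simple roots. For $M\in\mathcal C$, let $M_{\ge\mu}$ and $M_{>\mu}$ be the submodules generated by the weight spaces $M_\nu$ with $\nu\ge\mu$ and $\nu>\mu$. Put
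\[
\gr_\mu M=M_{\ge\mu}/M_{>\mu},\qquad H_\mu(M)=(\gr_\mu M)_\mu=(M/\n^-[t]M)_\mu .
\]
The space $H_\mu(M)$ generates $\gr_\mu M$ and is killed there by $\n[t]$. So it vanishes unless $\mu$ is dominant, it is an $R_\mu$-module, and there is a surjection
\begin{equation}\label{surj}
\W(\mu)\otimes_{R_\mu}H_\mu(M)\longrightarrow\gr_\mu M .
\end{equation}
Since $\W(\mu)$ is free over $R_\mu$, we get
\begin{equation}\label{ineq}
\ch M\le\sum_\mu\ch H_\mu(M)\,\ch W(\mu).
\end{equation}

\begin{definition}
A module $M\in\mathcal C$ is \emph{standard} if all the maps (\ref{surj}) are isomorphisms, that is, if equality holds in (\ref{ineq}).
\end{definition}

\begin{lemma}\label{ext}
\begin{enumerate}
\item An extension of standard modules is standard, and $\ch H_\mu$ is additive on such extensions.
\item Let $K\subset G$ be connected reductive with simply connected derived group. Then $W(\lambda)$ is standard over $K$ if and only if $\W(\lambda)$ is standard over $K$ and every $H_\mu(\W(\lambda))$ is free over $R_\lambda$.
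\end{enumerate}
\end{lemma}

\begin{proof}
The functor $H_\mu$ is right exact, so (1) follows from (\ref{ineq}). Moreover $H_\mu(W(\lambda))=H_\mu(\W(\lambda))\otimes_{R_\lambda}\C$. Hence $\ch H_\mu(\W(\lambda))\le\ch H_\mu(W(\lambda))/(\tau)_\lambda$, with equality exactly in the free case. Since $\ch\W(\lambda)=\ch W(\lambda)/(\tau)_\lambda$, (2) also follows from (\ref{ineq}).
\end{proof}

\subsection{Costandard modules}

Call a module $A$ \emph{admissible} if it lies in degrees $\le0$ and each degree is a $G$-module with finite multiplicities. It is then a rational $G'[[t]]$-module. Let $A_{\le\mu}$ be the largest submodule whose weights are $\le\mu$ and on which the connected center of $G$ acts through $\mu$. Define $A_{<\mu}$ likewise. Then $A_{\le\mu}^\vee\in\mathcal C$, and $A$ is the sum of the $A_{\le\mu}$. The dual of (\ref{surj}) is an embedding
\begin{equation}\label{emb}
A_{\le\mu}/A_{<\mu}\hookrightarrow\bigl(\W(\mu)\otimes_{R_\mu}H\bigr)^\vee,\qquad H^\vee=A_\mu^{\n[t]}.
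\end{equation}
We call $A$ \emph{costandard} if all these embeddings are isomorphisms.

\begin{lemma}\label{crit}
For an admissible module $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is costandard.
\item[(b)] $\Ext^1(\W(\nu),A)=0$ for all $\nu$.
\item[(c)] For each inclusion $A\subset\tilde A$ of graded rational $G'[[t]]$-modules in degrees $\le0$, the map $\tilde A^{\n[t]}\to(\tilde A/A)^{\n[t]}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $\Ext^k(\W(\nu),A)$ are computed by the complex $\Hom_\g(\bigwedge^\bullet(t\g[t])\otimes\W(\nu),A)$. For each shift of degree only a finite-dimensional part of the source contributes, so they commute with directed unions and direct sums of modules in degrees $\le 0$. We may thus assume that $A$ has a single central character. The right side of (\ref{emb}) is a union of finite extensions of shifts of $W(\mu)^\vee$. By Theorem \ref{weyl}(3), it is acyclic for $\Hom(\W(\nu),-)$. So (a) implies (b).

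Assume (b), and let $\mu$ be least with $L=A_{\le\mu}\ne0$. Let $\nabla$ be the right side of (\ref{emb}). If $L\ne\nabla$, the highest weight $\nu$ of $\nabla/L$ satisfies $\nu<\mu$ and $\Hom(\W(\nu),\nabla/L)\neq0$. Both $\Hom(\W(\nu),\nabla)$ and $\Hom(\W(\nu),A/L)$ vanish. This gives injections
\[
\Hom(\W(\nu),\nabla/L)\hookrightarrow\Ext^1(\W(\nu),L)\hookrightarrow\Ext^1(\W(\nu),A)=0,
\]
a contradiction. So $L=\nabla$ is acyclic, and $A/L$ again satisfies (b). Only finitely many dominant weights with the given central character lie below any bound, so induction gives (a).

The universal property of $\W(\nu)$ shows that (b) implies (c). Conversely, let $\tilde A$ be an extension of a shift of $\W(\nu)$ by $A$. Its part $\tilde A_{>0}$ of positive degree is a submodule meeting $A$ trivially. Applying (c) to $\tilde A/\tilde A_{>0}$, we lift $v_\nu$ to a homogeneous vector of $\tilde A$ killed by $\n[t]$. This splits the extension.
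\end{proof}

\section{Arc spaces of spherical varieties}

\subsection{The decomposition theorem}

Let $X$ be a smooth affine spherical $G$-variety with factorial coordinate ring. Let $f_1,\dots,f_d$ be equations of the $B$-stable prime divisors $D_1,\dots,D_d$. For the sake of an induction we allow nonconstant units, and we let $f_{d+1},\dots,f_e$ be a basis of $\OO(X)^\times/\C^\times$. Each $f_i$ is a $B$-eigenvector, of weight $\mu_i$ say, and the units are $G'$-invariant. As $B$ has an open orbit, $\mu_1,\dots,\mu_e$ are linearly independent, and
\[
\OO(X)^N=\C[f_1,\dots,f_d,f_{d+1}^{\pm1},\dots,f_e^{\pm1}].
\]

Put $A=\OO(X[[t]])$, the union of the coordinate rings of the jet schemes of $X$. For $\phi\in\OO(X)$, let $\phi^{(k)}\in A$ be the coefficient of $t^k$ in $\phi(x(t))$. We give it degree $-k$ and identify $\phi^{(0)}$ with $\phi$. The algebra $\g[t]$ acts by derivations, with $(\xi\otimes t^r)\phi^{(k)}=(\xi\phi)^{(k-r)}$. Each degree of $A$ is a finitely generated $\OO(X)$-module and $\OO(X)^G=\C$. So $A$ is admissible.

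\begin{theorem}\label{sph}
\begin{enumerate}
\item The elements $f_i^{(k)}$ are algebraically independent, and
\[
A^{\n[t]}=\C[f_i^{(k)}\mid1\le i\le e,\ k\ge0][f_{d+1}^{-1},\dots,f_e^{-1}].
\]
\item The module $A$ is costandard if and only if
\begin{equation}\label{star}
\langle\alpha^\vee,\mu_i\rangle\le1\quad\text{for all $i$ and all simple roots $\alpha$.}
\end{equation}
\end{enumerate}
\end{theorem}

The span of the $f_i^{(k)}$ for fixed $i$ is dual to $\C[z]$, on which $h\otimes t^r$ acts by $\langle h,\mu_i\rangle z^r$ for $h$ in the Cartan subalgebra. So for $\mu=\sum_{i\le e}a_i\mu_i$ and $\ba=(a_1,\dots,a_d)\in\Z_{\ge0}^d$, part (1) gives
\begin{equation}\label{top}
A_\mu^{\n[t]}\cong R_\ba^\vee\otimes D .
\end{equation}
Here $h\otimes t^r$ acts on $R_\ba$ by $\sum_i\langle h,\mu_i\rangle p_{i,r}$. The space $D$ consists of polynomials in the Taylor coefficients of the units, and $\g[t]$ acts on it trivially. If $e=d$, then $D=\C$ and we obtain Theorem \ref{A}.

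\begin{remark}
Taking $X=G$ with the action of $G\times G$, or a space of matrices, we recover the Peter--Weyl and Howe theorems of \cite{FKM}. In general, if $e=d$ and (\ref{star}) holds, then $\ch A^\vee=\sum_\ba P_{\mu}(x;\tau,0)/(\tau)_\ba$ with $\mu=\sum a_i\mu_i$. For example, the $27$-dimensional representation of $E_6\times\C^\times$ gives
\[
\prod_{\gamma\in W\varpi_1}\prod_{k\ge0}\frac1{1-yx^\gamma\tau^k}=\sum_{a,b,c\ge0}\frac{y^{a+2b+3c}\,P_{a\varpi_1+b\varpi_6}(x;\tau,0)}{(\tau)_a(\tau)_b(\tau)_c}.
\]
Condition (\ref{star}) fails for the space of quadratic forms in at least two variables.
\end{remark}

\subsection{Highest weight vectors}

For $Y\subset\{1,\dots,d\}$, let $X_Y\subset X$ be the open set where the $f_k$ with $k\notin Y$ do not vanish. Let $L_YU_Y$ be the standard parabolic subgroup whose Levi factor $L_Y$ has as simple roots those orthogonal to every $\mu_k$ with $k\notin Y$. The local structure theorem \cite{BLV,Kno} provides a closed $L_Y$-stable subvariety $S_Y\subset X_Y$ such that the action map
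\begin{equation}\label{lst}
U_Y\times S_Y\longrightarrow X_Y
\end{equation}
is an isomorphism. It follows that $S_Y$ is a smooth affine factorial spherical $L_Y$-variety, and that $\OO(S_Y)^{N\cap L_Y}=\OO(X_Y)^N$. Its nonunit generators are the $f_i$ with $i\in Y$.

Put $A_Y=\OO(X_Y[[t]])=A[f_k^{-1}\mid k\notin Y]$. Let $C_Y\subset A_Y$ be generated by all the $f_i^{(k)}$ and by the $f_k^{-1}$ with $k\notin Y$. We write $A_i$ and $C_i$ when $Y=\{i\}$.

All highest weight vectors of $\OO(S_\emptyset)$ are invariant under $L_\emptyset'$. So this group acts trivially, and $\OO(S_\emptyset)=\C[f_1^{\pm1},\dots,f_e^{\pm1}]$. By (\ref{lst}), the $f_i^{(k)}$ are algebraically independent and
\begin{equation}\label{open}
A_\emptyset^{\n[t]}=C_\emptyset .
\end{equation}

\begin{lemma}\label{flat}
Let $Y$ have one or two elements. Suppose that the $f_i$ with $i\in Y$ vanish at a point $x\in X_Y$ and have linearly independent differentials there. Then $df_1,\dots,df_e$ are linearly independent at $x$, and
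\[
C_\emptyset\cap\sum_{i\in Y}A_i=\sum_{i\in Y}C_i .
\]
\end{lemma}

\begin{proof}
The $df_i$ with $i\in Y$ vanish on the tangent space of the orbit $Tx$. The remaining $df_k$ are independent on this space because the $\mu_k$ are independent. This proves the first claim. So $X_Y\to\Spec\OO(X_Y)^N$ is smooth at $x$, and the induced map of $m$-jets is flat at the constant jet $\tilde x$.

For $n\ge1$, the elements $f_i^n$ $(i\in Y)$ generate a primary ideal on the jet scheme of the target, and this ideal vanishes at the image of $\tilde x$. It is therefore contracted from the local ring at that image, and by faithful flatness from the local ring at $\tilde x$. Letting $m$ grow, we get $\mathfrak aA_Y\cap C_Y=\mathfrak a$ for $\mathfrak a=(f_i^n\mid i\in Y)\subset C_Y$.

Now write an element of the left side as $c/\prod_{i\in Y}f_i^n$ with $c\in C_Y$. For large $n$ we have $c\in\mathfrak aA_Y$. Hence $c\in\mathfrak a$, and the element lies in the right side.
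\end{proof}

\begin{proof}[Proof of Theorem \ref{sph}(1)]
Since $f_i$ is prime, a general point of $D_i$ satisfies the hypothesis of Lemma \ref{flat} for $Y=\{i\}$. By (\ref{open}) we obtain, for every $Y$,
\begin{equation}\label{inv}
A_Y^{\n[t]}=C_\emptyset\cap A_Y=C_Y,
\end{equation}
because an element of $C_\emptyset\cap A_Y$ lies in $C_i$ for all $i\in Y$. Take $Y=\{1,\dots,d\}$.
\end{proof}

\subsection{Varieties with at most two $B$-stable divisors}

\begin{lemma}\label{easy}
If $W(\mu_i)=V_0(\mu_i)$ for $1\le i\le d$, then $A$ is costandard.
\end{lemma}

\begin{proof}
Keep the notation of (\ref{top}), and let $\C[\mathbf z]$ be the polynomial ring in all the variables of $R_\ba$. The Taylor coefficients of the $G$-translates of $f_i$ span the dual of the module $V_0(\mu_i)\otimes\C[z]$, on which $t$ acts as $z$. Put
\[
M=\bigotimes_{i\le d}(V_0(\mu_i)\otimes\C[z])^{\otimes a_i}.
\]
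Multiplication gives a homomorphism $M^\vee\otimes D\to A_{\le\mu}$. Its composite with (\ref{emb}) is the transpose, tensored with $D$, of the homomorphism $\W(\mu)\otimes_{R_\mu}R_\ba\to M$ that is the inclusion $R_\ba\subset\C[\mathbf z]$ on the highest weight spaces. It suffices to show that this homomorphism is injective.

It is the restriction of a $\C[\mathbf z]$-linear map $\W(\mu)\otimes_{R_\mu}\C[\mathbf z]\to M$. By Theorem \ref{weyl}(1) and the hypothesis, both sides are free of the same rank. At a point with distinct coordinates the fiber of $M$ is a simple tensor product of evaluation modules, so the map is surjective on that fiber. Hence it is injective.
\end{proof}

We need the classification of affine homogeneous spaces of rank one.

\begin{theorem}[\cite{Akh,Bri}]\label{rankone}
Let a semisimple group act transitively and with finite kernel on an affine variety $S$, and suppose that $\OO(S)\cong\bigoplus_{k\ge0}V_0(k\mu)$ with $\mu\ne0$. Up to isogenies and automorphisms, $S$ is one of the following.
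\begin{enumerate}
\item[(i)] A sphere $SO_{r+1}/SO_r$ $(r\ge2)$, $G_2/SL_3$ or $Spin_7/G_2$, where $V_0(\mu)$ is the ambient representation.
\item[(ii)] The quotient of a sphere in \textup{(i)} by $\pm1$, with $\mu$ doubled.
\item[(iii)] $SL_{r+1}/GL_r$ $(r\ge2)$, with $\mu=\varpi_1+\varpi_r$.
\item[(iv)] $Sp_{2r}/(Sp_2\times Sp_{2r-2})$ with $\mu=\varpi_2$, or $F_4/Spin_9$ with $\dim V_0(\mu)=26$.\qed
\end{enumerate}
\end{theorem}

We shall also use twice the following fact, which holds because the constants are a direct summand of the $G$-module $\OO(X)$:
\begin{equation}\label{const}
\text{for $h\in\OO(X)$, the function $E_\alpha h$ is never a nonzero constant.}
\end{equation}

\begin{lemma}\label{slice}
Assume \textup{(\ref{star})}. Let $|Y|\le1$, or let $Y=\{i,j\}$ where $\mu_i$ and $\mu_j$ agree on the coroots of $L_Y$. Then $\OO(S_Y[[t]])$ is costandard over $L_Y$.
\end{lemma}

\begin{proof}
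Replace $(G,X)$ by $(L_Y,S_Y)$, so that $d\le2$. By Lemma \ref{easy} and (\ref{simple}), it suffices to show that $\langle\theta^\vee,\mu_i\rangle\le1$ for the highest root $\theta$ of each simple factor. We may assume that $d\ge1$ and that $\mu_1$ is nonzero on $\g$.

Suppose that $d=2$, and choose a simple root $\alpha$ with $\langle\alpha^\vee,\mu_1\rangle=\langle\alpha^\vee,\mu_2\rangle=1$. The function $f_1F_\alpha f_2-f_2F_\alpha f_1$ is $N$-invariant. If it were zero, then $F_\alpha f_1=f_1h$ for some $h\in\OO(X)$, and $E_\alpha h=1$, contrary to (\ref{const}). So it is a monomial in the $f_k$, and its weight $\mu_1+\mu_2-\alpha$ is a multiple of $\mu_1$ on $\g$. It follows that $\alpha=2\mu_1$ on $\g$. Thus $\alpha$ is an isolated node and $V_0(\mu_1)$ is the standard representation of the corresponding $\mathfrak{sl}_2$.

Suppose that $d=1$. The connected center $Z$ of $G$ acts transitively on the target of the map $(f_2,\dots,f_e)$. So $X=Z\times^{Z_0}S$, where $S$ is a fiber and $Z_0$ is its stabilizer. The $G'$-variety $S$ is smooth, and $\OO(S)=\bigoplus_kV_0(k\mu_1)$. A nonzero $G'$-stable prime ideal contains $f_1$ and so defines a fixed point. Hence $S$ is either homogeneous or the union of an orbit and a fixed point.

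In the second case, Luna's slice theorem shows that $S$ is a representation in which all nonzero vectors are conjugate. It is then the standard representation of $SL_r$ or $Sp_{2r}$.

In the first case we use Theorem \ref{rankone}. Condition (\ref{star}) excludes (ii), and also $r=2$ in (i). In case (iii) the zero set of $f_1$ in $S$ has two components, with different stabilizers in $G'$. The group $Z_0$ commutes with $G'$ and so preserves each of them. Then $D_1$ would be reducible, so (iii) does not occur. In all remaining cases $\langle\theta^\vee,\mu_1\rangle\le1$.
\end{proof}

\begin{lemma}\label{trans}
Assume \textup{(\ref{star})}. Let $Y=\{i,j\}$, where $\mu_i$ and $\mu_j$ differ on a coroot of $L_Y$. Then the hypothesis of Lemma \ref{flat} holds.
\end{lemma}

\begin{proof}
We may assume that $\langle\alpha^\vee,\mu_i\rangle=0$ and $\langle\alpha^\vee,\mu_j\rangle=1$ for a simple root $\alpha$ of $L_Y$. The corresponding group $SL_2$ preserves $X_Y$ and $f_i$, and the pair $(f_j,F_\alpha f_j)$ is an equivariant map to $\C^2$. Choose a point of $D_i\cap X_Y$ with $df_i\ne0$ and $f_j\ne0$. Translating it by $SL_2$, we reach a point where $f_j=0$ and $F_\alpha f_j\ne0$. At this point the vector field $F_\alpha$ is killed by $df_i\neq0$ but not by $df_j$.
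\end{proof}

\subsection{Proof of the decomposition theorem}

\begin{proof}[Proof of Theorem \ref{sph}(2)]
Assume (\ref{star}). We verify Lemma \ref{crit}(c). Let $A\subset\tilde A$ be as there, and let $v\in(\tilde A/A)^{\n[t]}$. Form the pushouts $\tilde A_Y=(\tilde A\oplus A_Y)/A$. They are rational modules over $(L_Y'U_Y)[[t]]$, they all lie in $\tilde A_\emptyset$, and $\tilde A_Y/A_Y=\tilde A/A$.

\emph{Step 1: local lifts.} By (\ref{lst}), $A_Y=\OO(U_Y[[t]])\otimes\OO(S_Y[[t]])$ is an injective $U_Y[[t]]$-module. So there is an exact sequence of graded rational $L_Y'[[t]]$-modules
\[
0\longrightarrow\OO(S_Y[[t]])\longrightarrow\tilde A_Y^{U_Y[[t]]}\longrightarrow(\tilde A/A)^{U_Y[[t]]}\longrightarrow0 .
\]
For every $Y$ as in Lemma \ref{slice}, Lemma \ref{crit} now gives a lift $v_Y\in\tilde A_Y^{\n[t]}$ of $v$. In particular we have lifts $v_\emptyset$ and $v_i$ for $1\le i\le d$. If $d=0$, we are done.

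\emph{Step 2: compatibility.} We claim that
\begin{equation}\label{compat}
v_i-v_j\in C_i+C_j\qquad(i\ne j).
\end{equation}
If $Y=\{i,j\}$ is as in Lemma \ref{slice}, then $v_i-v_Y\in C_i$ and $v_j-v_Y\in C_j$ by (\ref{inv}). Otherwise take any lift $\tilde v\in\tilde A$ of $v$. Then
\[
v_i-v_j=(v_i-\tilde v)-(v_j-\tilde v)\in C_\emptyset\cap(A_i+A_j),
\]
and the claim follows from Lemmas \ref{trans} and \ref{flat}.

\emph{Step 3: gluing.} Put $c_i=v_\emptyset-v_i\in C_\emptyset$. The ring $C_\emptyset$ has a basis of monomials in which $f_1,\dots,f_e$ may have negative exponents. The subring $C_i$ is spanned by those in which the exponent of $f_i$ is nonnegative. By (\ref{compat}), a monomial with negative exponents at both $f_i$ and $f_j$ has the same coefficient in $c_i$ and $c_j$. Hence there is $c\in C_\emptyset$ with $c-c_i\in C_i$ for all $i\le d$.

The element $v_\emptyset-c=v_i+(c_i-c)$ lifts $v$, is killed by $\n[t]$, and lies in every $\tilde A_i$. The jet schemes of $X$ are smooth, so a function with no pole along any divisor is regular. Thus $\bigcap_iA_i=A$, and so $\bigcap_i\tilde A_i=\tilde A$. This proves that $A$ is costandard.

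Conversely, suppose that $A$ is costandard and that $m=\langle\alpha^\vee,\mu_i\rangle\ge2$. Write $f=f_i$ and $\mu=\mu_i$. The quotient $A_{\le\mu}/A_{<\mu}$ contains $W(\mu)^\vee$, with $f$ as its highest weight vector. Since $m\ge2$, the vector $(F_\alpha\otimes t)v_\mu\in W(\mu)$ is nonzero. The dual vector $g$ has degree $-1$ and satisfies
\begin{equation}\label{g}
(E_\beta\otimes t^r)g=\delta_{\beta,\alpha}\delta_{r,1}f\qquad(\beta>0,\ r\ge0).
\end{equation}
Let $V\subset\OO(X)$ be the simple $G$-module generated by $f$. Applying Lemma \ref{crit}(c) to $A_{<\mu}\subset A_{\le\mu}/V$, we lift $g$ to an element of $A$ that still satisfies (\ref{g}).

Identify the degree $-1$ part of $A$ with the space of $1$-forms on $X$ by $\phi^{(1)}\mapsto d\phi$, and put $f'=F_\alpha f$. Then $f\,df'-f'\,df-mfg$ is killed by $\n[t]$. By part (1), it equals $\sum_kg_k\,df_k$ with $g_k\in\OO(X)^N$. The $df_k$ are independent at a general point of $D_i$, so $f'+g_i$ vanishes on $D_i$. Writing $f'+g_i=fh$ gives $E_\alpha h=m$, contrary to (\ref{const}).
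\end{proof}

\section{Branching rules for current algebras}

We write $\W_K(\mu)$ and $W_K(\mu)$ for the Weyl modules of a subgroup $K$. Standardness over $K$ depends only on the conjugacy class of $K$. We use the usual coordinates for weights of classical groups, and $\qb{m}{k}$ is the Gaussian binomial.

\subsection{Multiplicity-free pairs}

Consider the following pairs $(G,K)$, together with linear functions of a weight $\lambda$ of $G$ and a weight $\mu$ of $K$, which we call the \emph{gaps}.
\begin{itemize}
\item[(A)] $(SL_{n+1},GL_n)$, $n\ge1$: \ $\lambda_i-\mu_i$ and $\mu_i-\lambda_{i+1}$ for $i\le n$.
\item[(B)] $(Spin_{2n+1},Spin_{2n})$, $n\ge2$: \ $\lambda_i-\mu_i$ and $\mu_i-\lambda_{i+1}$ for $i<n$, and $\lambda_n\pm\mu_n$.
\item[(D)] $(Spin_{2n},Spin_{2n-1})$, $n\ge2$: \ $\lambda_i-\mu_i$ for $i<n$, $\mu_i-\lambda_{i+1}$ for $i<n-1$, and $\mu_{n-1}\pm\lambda_n$.
\end{itemize}
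In (A), the weights are lifted to $GL_{n+1}$ in the usual way. Let $\ba(\lambda,\mu)$ be the list of the gaps. The classical branching rules \cite[Chapter 8]{GW} say that restriction is multiplicity-free, and that $\ba$ identifies the monoid of pairs $(\lambda,\mu)$ that occur with $\Z_{\ge0}^d$.

For each simple root $\alpha$ of $G$, the function $\langle\alpha^\vee,\lambda\rangle$ is a sum of two distinct gaps. The same holds for $\langle\alpha^\vee,\mu\rangle$ when $\alpha$ is a simple root of $K$. We make $R_{\ba(\lambda,\mu)}$ an algebra over $R_\lambda\otimes R_\mu$ by taking, as the variables for $\alpha$, the union of the variables of these two gaps.

\begin{theorem}\label{GT}
In cases \textup{(A)}, \textup{(B)} and \textup{(D)}, the module $\W(\lambda)$ is standard over $K$. The space $H_\mu(\W(\lambda))$ is isomorphic to $R_{\ba(\lambda,\mu)}$ over $R_\lambda\otimes R_\mu$ if all gaps are nonnegative integers, and is zero otherwise.
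\end{theorem}

\begin{proof}
Let $K\times G$ act on $X=G$ by left and right translations. This variety is smooth, affine and factorial, with constant units. It is spherical, and the highest weights of $\OO(X)$ are the pairs $(\mu,\lambda^*)$ with $\ba(\lambda,\mu)\in\Z_{\ge0}^d$, where $\lambda^*=-w_0\lambda$. The generators $f_i$ correspond to the unit vectors. Since each simple coroot is a sum of two distinct gaps, (\ref{star}) holds.

By Theorem \ref{sph}, $\OO(G[[t]])$ is filtered by the duals of the modules
\[
\W(\lambda^*)\otimes_{R_{\lambda^*}}\bigl(\W_K(\mu)\otimes_{R_\mu}R_{\ba(\lambda,\mu)}\bigr).
\]
Fix $\lambda$ and apply $\Hom_{\g[t]}(\W(\lambda^*),-)$ for the action by right translations. By Theorem \ref{weyl}(3) this functor is exact on the filtration. It kills the quotients attached to other weights of $G$, and sends the remaining ones to $(\W_K(\mu)\otimes_{R_\mu}R_{\ba(\lambda,\mu)})^\vee$. By Frobenius reciprocity, it sends $\OO(G[[t]])$ to the graded contragredient of $\W(\lambda^*)$, which is $\W(\lambda)^\vee$. Dualize and apply Lemma \ref{ext}(1).
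\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item In cases \textup{(A)} and \textup{(B)}, $W(\lambda)$ is standard over $K$. It is filtered by shifts of the $W_K(\mu)$, with graded multiplicities $(\tau)_\lambda/(\tau)_{\ba(\lambda,\mu)}$. In case \textup{(B)} this multiplicity is
\[
\qb{2\lambda_n}{\lambda_n-\mu_n}\prod_{i<n}\qb{\lambda_i-\lambda_{i+1}}{\lambda_i-\mu_i}.
\]
\item In cases \textup{(A)} and \textup{(D)}, $\gr_\mu\W(\lambda)$ is a direct sum of shifts of $\W_K(\mu)$, with graded multiplicity $(\tau)_\mu/(\tau)_{\ba(\lambda,\mu)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (A) and (B), the pairs of gaps attached to the simple roots of $G$ are disjoint, so $R_{\ba(\lambda,\mu)}$ is free over $R_\lambda$. Now use Lemma \ref{ext}(2). In (A) and (D), the pairs attached to $K$ are disjoint, so $R_{\ba(\lambda,\mu)}$ is free over $R_\mu$.
\end{proof}

\subsection{Levi subgroups in types $C$ and $D$}

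Let $G$ be of type $C_n$ $(n\ge2)$ or $D_n$ $(n\ge4)$, and let $K$ be the Levi subgroup whose roots do not involve $\varepsilon_n$. We write its weights as $(\mu;c)$, where $\mu=(\mu_1,\dots,\mu_{n-1})$ and $c$ is the last coordinate.

\begin{proposition}\label{D}
In type $D_n$, the module $\W(\lambda)$ is standard over $K$, and
\[
\sum_c\ch H_{(\mu;c)}(\W(\lambda))=\sum_\nu\frac{(\tau)_\nu}{(\tau)_{\ba(\lambda,\nu)}\,(\tau)_{\ba(\nu,\mu)}},
\]
where $\nu$ runs over the weights of $Spin_{2n-1}$ that interlace both $\lambda$ and $\mu$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor}(2), $\W(\lambda)$ has a finite filtration by direct sums of global Weyl modules of $Spin_{2n-1}$. These are standard over $Spin_{2n-2}$ by Theorem \ref{GT}. Apply Lemma \ref{ext}(1). The inequality (\ref{ineq}) for $K$ becomes an equality when the grading by $c$ is forgotten, so it is an equality.
\end{proof}

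The next statement is due to Ravinder \cite{Rav}. We give a short proof by reduction to type $A$; a similar reduction for finite-dimensional groups appears in \cite{Yac}. Put $\lambda_{n+1}=0$, and write $|\lambda|$ for the sum of the coordinates.

\begin{proposition}\label{C}
In type $C_n$, the module $W(\lambda)$ is standard over $K$, and
\begin{equation}\label{Cmult}
\ch H_{(\mu;c)}(W(\lambda))=\sum_\eta\prod_{i=1}^n\qb{\lambda_i-\lambda_{i+1}}{\lambda_i-\eta_i}\prod_{i=1}^{n-1}\qb{\eta_i-\eta_{i+1}}{\eta_i-\mu_i}.
\end{equation}
The sum is over $\eta\in\Z^n$ with $\lambda_i\ge\eta_i\ge\lambda_{i+1}$, $\eta_i\ge\mu_i\ge\eta_{i+1}$ and $2|\eta|=|\lambda|+|\mu|+c$.
\end{proposition}

\begin{proof}
For any $\g$, the module $W(\lambda)$ is the quotient of the Verma-type module $U(\n^-[t])v_\lambda$ by the submodules generated by the vectors $F_{\alpha_i}^{m_i+1}v_\lambda$. By the PBW theorem for the $i$-th minimal parabolic subalgebra, the $i$-th submodule is $U(\n^-[t])\mathcal I_iv_\lambda$. Here $\mathcal I_i\subset U(F_{\alpha_i}\otimes\C[t])$ is the annihilator of the generator of the local Weyl module of $\mathfrak{sl}_2$ of highest weight $m_i$. So the $\n^-[t]$-module $W(\lambda)$ depends only on $\n^-$, its generators $F_{\alpha_i}$, and the $m_i$.

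In type $C_n$, let $\mathfrak r\subset\n^-$ be the ideal with roots $-\varepsilon_i-\varepsilon_j$ for $i,j<n$. Taking the upper left $(n+1)\times(n+1)$ block of a matrix identifies $\n^-/\mathfrak r$ with the lower triangular nilpotent subalgebra of $\mathfrak{sl}_{n+1}$. This respects the generators, and carries $\n_K^-/\mathfrak r$ to the corresponding subalgebra of $\mathfrak{sl}_{n-1}$. Hence $W(\lambda)/\n_K^-[t]W(\lambda)$ is the same as the analogous space for $\mathfrak{sl}_{n+1}\supset\mathfrak{sl}_{n-1}$ with the same $m_i$. Two applications of Corollary \ref{cor}(1) in case (A), with Lemma \ref{ext}(1), give (\ref{Cmult}).

It remains to check equality in (\ref{ineq}) at $x=\tau=1$. By (\ref{simple}), the fundamental local Weyl modules of type $C$ are simple. Put $d_k=\binom{2n-2}{k}-\binom{2n-2}{k-2}$. Then $d_n=0$, and $\dim W_K(\mu)=\prod_{k<n}d_k^{\mu_k-\mu_{k+1}}$ with $\mu_n=0$. Summing first over $\mu$ and then over $\eta$ by the binomial theorem, the right side of (\ref{ineq}) becomes
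\[
\prod_{k=1}^n(d_k+2d_{k-1}+d_{k-2})^{m_k}=\prod_{k=1}^n\left(\binom{2n}{k}-\binom{2n}{k-2}\right)^{m_k}=\dim W(\lambda).\qedhere
\]
\end{proof}

\section{Branching rules for extremal weight modules}

\subsection{Level-zero extremal weight modules}

From now on $G$ is simple and simply connected, and its nodes are numbered as in Bourbaki. Let $\K=\C(q)$, and let $\bU$ be the quantum loop algebra of $\g$ over $\K$, with Drinfeld generators $x_{i,r}^\pm$, $h_{i,r}$, $k_i^{\pm1}$. Its modules are of type $1$ and graded by $P\times\Z$. We rescale $h_{i,r}$ so that it acts on the $\ell$-weight $\prod Y_{j,a}^{u_{j,a}}$ of \cite{FR} by $\sum_au_{i,a}a^r$.

For $J\subset I$, let $\bU_J$ be the quantum loop algebra of $\g_J$, and let $\Psi_J\colon\bU_J\to\bU$ send each Drinfeld generator to the generator of the same name. In type $A$, this is the Drinfeld form of the embedding studied in \cite{Nak}. For a $J$-dominant $\mu\in P$, let $V_J(\mu)$ be the extremal weight module of $\bU_J$, graded so that its generator has weight $\mu$. Put $m_J(\mu)=\sum_{j\in J}\langle\alpha_j^\vee,\mu\rangle$.

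Put $\bR_\lambda^+=\K\otimes R_\lambda$ and $\bR_\lambda=\bR_\lambda^+[e_\lambda^{-1}]$, where $e_\lambda$ is the product of all the variables. For the weights $\mu$ of $\bU_J$, these rings and $(\tau)_\mu$ are formed with the nodes in $J$.

\begin{theorem}[\cite{Kas2,CP,BN,Nao}]\label{BN}
The module $V(\lambda)$ is the universal integrable $\bU$-module generated by a vector $u_\lambda$ of weight $\lambda$ that is killed by all $x_{i,r}^+$. We have $V(\lambda)_\lambda\cong\bR_\lambda$, with $h_{i,r}$ acting by $p_{i,r}$. The module $V(\lambda)$ is free of rank $\dim W(\lambda)$ over $\bR_\lambda$, and its geometric generic fiber is the tensor product of the fundamental modules with highest $\ell$-weights $Y_{i,z_{i,\nu}}$.\qed
\end{theorem}

Let $\bP_J\subset\bU_J$ be generated by the $k_j^{\pm1}$ and the $x_{j,r}^\pm$ with $r\ge0$. It contains the $h_{j,r}$ with $r>0$. Put $\bP=\bP_I$ and $V^+(\lambda)=\bP u_\lambda$, and define $V_J^+(\mu)$ in the same way. Let $\mathcal A=\C[q]_{(q-1)}$. The next lemma applies to $\bU_J$ as well as to $\bU$.

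\begin{lemma}\label{half}
\begin{enumerate}
\item A $\bP_J$-stable $\bR_\lambda$-submodule of $V(\lambda)$ is $\bU_J$-stable. In particular, $V(\lambda)=V^+(\lambda)[e_\lambda^{-1}]$.
\item The module $V^+(\lambda)$ is free over $\bR_\lambda^+$. It has an $\mathcal A$-lattice whose reduction at $q=1$ is $\W(\lambda)$.
\item As a $\bP$-module, $V^+(\lambda)$ is defined by the weight of $u_\lambda$ and the relations $x_{i,r}^+u_\lambda=0$ $(r\ge0)$ and $(x_{i,0}^-)^{m_i+1}u_\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$ and a sign. The $\bR_\lambda$-span of the operators $x_{j,r}^\pm$ $(r\in\Z)$ in $\End_{\bR_\lambda}V(\lambda)$ is finitely generated. So it is spanned by those with $r\ge-r_0$ for some $r_0$. The map $\ad h_{j,1}$ sends $x_{j,r}^\pm$ to a nonzero multiple of $x_{j,r+1}^\pm$, and so maps the span onto itself. Applying it $r_0$ times, we see that the operators with $r\ge0$ suffice. This proves (1).

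Let $M$ be a graded $\bP$-module generated by a vector $u$ satisfying the relations in (3). Let $M_{\mathcal A}$ be the $\mathcal A$-span of the vectors obtained from $u$ by applying monomials in the $x_{i,r}^\pm$ $(r\ge0)$ and $h_{i,r}$ $(r>0)$. By the Drinfeld relations, it is spanned by the vectors $x^-\cdots x^-h\cdots h\,u$. Hence it is a lattice in each weight and degree. At $q=1$ the Drinfeld relations become the standard defining relations of $\g[t]$ (see \cite{CP,GRW}). So the reduction of $M_{\mathcal A}$ is a quotient of $\W(\lambda)$, and $\ch M\le\ch\W(\lambda)$. If also $h_{i,r}u=0$ for all $r>0$, the same argument gives $\ch M\le\ch W(\lambda)$.

Apply the last bound to $V^+(\lambda)\otimes_{\bR_\lambda^+}\K$. By Nakayama's lemma, $V^+(\lambda)$ is generated over $\bR_\lambda^+$ by a graded subspace of character at most $\ch W(\lambda)$. By (1) and Theorem \ref{BN}, its rank is $\dim W(\lambda)$. It is therefore free, and $\ch V^+(\lambda)=\ch\W(\lambda)$. This proves (2) and (3).
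\end{proof}

\subsection{Transfer from current algebras}

Let $K\subset G$ be the standard Levi subgroup attached to $J$. We define $\gr_\mu$ as in Section 2, using $\bP_J$ for $V^+(\lambda)$ and $\bU_J$ for $\Psi_J^*V(\lambda)$. Put
\[
\bH_\mu^+=V^+(\lambda)_\mu\Big/\sum_{j\in J,\ r\ge0}x_{j,r}^-V^+(\lambda)_{\mu+\alpha_j},\qquad\bH_\mu=\bH_\mu^+[e_\lambda^{-1}].
\]

\begin{theorem}\label{transfer}
Suppose that $\W(\lambda)$ is standard over $K$. Then $\ch\bH_\mu^+=\ch H_\mu(\W(\lambda))$, and
\[
\gr_\mu V^+(\lambda)\cong V_J^+(\mu)\otimes_{\bR_\mu^+}\bH_\mu^+,\qquad
\gr_\mu\Psi_J^*V(\lambda)\cong V_J(\mu)\otimes_{\bR_\mu}\bH_\mu .
\]
If $W(\lambda)$ is standard over $K$, then $\bH_\mu^+$ is free over $\bR_\lambda^+$.
\end{theorem}

\begin{proof}
The space $\bH_\mu^+$ is the weight space of $\gr_\mu V^+(\lambda)$ of weight $\mu$. By Lemma \ref{half}(3) it is an $\bR_\mu^+$-module, and there is a surjection $V_J^+(\mu)\otimes_{\bR_\mu^+}\bH_\mu^+\to\gr_\mu V^+(\lambda)$. The same cokernel formed in the lattice of Lemma \ref{half}(2) has generic fiber $\bH_\mu^+$ and reduction $H_\mu(\W(\lambda))$. So $\ch\bH_\mu^+\le\ch H_\mu(\W(\lambda))$. Therefore
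\[
\ch V^+(\lambda)\le\sum_\mu\ch\bH_\mu^+\ch W_K(\mu)\le\sum_\mu\ch H_\mu(\W(\lambda))\ch W_K(\mu)=\ch\W(\lambda).
\]
The two ends are equal. This gives the character of $\bH_\mu^+$ and the first isomorphism.

Now invert $e_\lambda$. By Lemma \ref{half}(1), the filtration of $V^+(\lambda)$ becomes that of $\Psi_J^*V(\lambda)$. So the canonical map $V_J^+(\mu)\otimes_{\bR_\mu^+}\bH_\mu\to\gr_\mu\Psi_J^*V(\lambda)$ is bijective. By Theorem \ref{BN} for $\bU_J$, the action of $\bR_\mu^+$ on $\bH_\mu$ extends to $\bR_\mu$. Since $V_J(\mu)=V_J^+(\mu)\otimes_{\bR_\mu^+}\bR_\mu$, the second isomorphism follows.

Finally, specialization also gives $\ch(\bH_\mu^+\otimes_{\bR_\lambda^+}\K)\le\ch H_\mu(W(\lambda))$. If $W(\lambda)$ is standard, then $\ch\bH_\mu^+=\ch H_\mu(W(\lambda))/(\tau)_\lambda$ by Lemma \ref{ext}(2), and this forces freeness.
\end{proof}

The Levi subgroups of Section 4 are conjugate under the Weyl group to those with $J=\{2,\dots,n\}$. We use this conjugation to keep the coordinates of Section 4. Theorem \ref{GT}, Propositions \ref{D} and \ref{C}, and Lemma \ref{ext}(2) give the following.

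\begin{corollary}\label{ACD}
Let $\g$ be of type $A_n$, $C_n$ or $D_n$, and $J=\{2,\dots,n\}$. Then the conclusions of Theorem \ref{transfer} on characters and filtrations hold for every $\lambda$. In types $A$ and $C$, the modules $\bH_\mu^+$ are free over $\bR_\lambda^+$.\qed
\end{corollary}

\subsection{Filtrations by extremal weight modules in types $A$ and $C$}

Let $\Lambda_s^+=\K[y_1,\dots,y_s]^{\mathfrak S_s}$ and $\Lambda_s=\Lambda_s^+[(y_1\cdots y_s)^{-1}]$, with $\deg y_i=1$ and trivial action of $\bU_J$.

\begin{theorem}\label{AC}
Let $\g$ be of type $A_n$ or $C_n$ with $n\ge2$, and $J=\{2,\dots,n\}$. Suppose that $\bH_\mu\ne0$, and put $s=m_I(\lambda)-m_J(\mu)$. Then
\[
\gr_\mu\Psi_J^*V(\lambda)\cong V_J(\mu)\otimes\Lambda_s\otimes M_{\lambda\mu}
\]
for a finite-dimensional graded vector space $M_{\lambda\mu}$. In type $A$,
\[
\ch M_{\lambda\mu}=\qb{s}{\lambda_1-\mu_1}\prod_{i=1}^{n-1}\qb{\mu_i-\mu_{i+1}}{\mu_i-\lambda_{i+1}}.
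\]
In type $C$ we have $s=\lambda_1-\mu_1$. With $\mu_n=0$ and $\eta$ as in Proposition \ref{C},
\[
\ch M_{\lambda\mu}=\sum_\eta\qb{\lambda_1-\mu_1}{\lambda_1-\eta_1}\prod_{i=1}^{n-1}\qb{\eta_i-\eta_{i+1}}{\eta_i-\lambda_{i+1}}\qb{\mu_i-\mu_{i+1}}{\mu_i-\eta_{i+1}}.
\]
\end{theorem}

\begin{proof}
We shall make $\bH_\mu^+$ a graded free module over $\mathbf S=\bR_\mu^+\otimes\Lambda_s^+$.

\emph{Step 1: fundamental modules.} Write $Y_{i,c}$ for $Y_{i,q^cz}$. We list the $J$-dominant monomials in the $q$-character of the fundamental module with highest $\ell$-weight $Y_{k,0}$. In type $A$ they are $Y_{k,0}$ and $Y_{1,k+1}^{-1}Y_{k+1,1}$, where $Y_{n+1,c}=1$. In type $C$ they are
\[
Y_{k,0},\qquad Y_{1,k+1}^{-1}Y_{k+1,1}\ \ (k<n),\qquad Y_{k-1,1}Y_{1,2n+3-k}^{-1}\ \ (k>1),\qquad Y_{1,k+1}^{-1}Y_{k,2}Y_{1,2n+3-k}^{-1}.
\]
These are the columns $(1,\dots,k)$, $(2,\dots,k+1)$, $(1,\dots,k-1,\bar1)$ and $(2,\dots,k,\bar1)$ in the tableau formula \cite{KS,NN}. There are no others. Indeed, by Corollary \ref{ACD} the restriction is filtered by exactly this many fundamental or trivial modules, and each of them has a single dominant monomial \cite{FM}.

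Call a monomial in these lists \emph{idle} if it contains no $Y_{j,c}$ with $j\in J$. Each of the others contains exactly one. We evaluate a linear combination of the $h_{i,r}$ and $p_{i,r}$ on such a monomial by using its $\ell$-weight and setting $p_{i,r}=\delta_{ik}z^r$. We claim that for each $r>0$ there is a combination $\pi_r$ with value $0$ on the monomials that are not idle, and with value $(q^cz)^r$ on each idle one, where $c$ does not depend on $r$.

Put $w=q^r$. In type $A$ this is a system of $2n$ linear equations in $2n$ unknowns, with matrix over $\C[w]$. At $w=1$ its rows are $(\varpi_k,\varpi_k)$ and $(\varpi_k,\varpi_{k+1}-\varpi_1)$, which are linearly independent. So it is solvable, with $c=0$. In type $C$, put $\gamma_k=w^{k+1}+w^{2n+3-k}$ and
\[
\pi_r=\frac1{1+w^{2n+2}}\Bigl((1-w^2)h_{1,r}+\sum_{k=1}^n\gamma_kp_{k,r}-\sum_{k=2}^n\gamma_kh_{k,r}\Bigr).
\]
Substitution gives $z^r$, $(qz)^r$ and $(q^2z)^r$ on the idle monomials $Y_{1,0}$, $Y_{1,1}Y_{1,2n+1}^{-1}$ and $Y_{1,2n+2}^{-1}$, and $0$ on all the others.

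\emph{Step 2: the support.} All the $h_{i,r}$ with $i\in I$ and $r>0$ act on $\bH_\mu^+$. Together with $\bR_\lambda^+$ they generate a commutative graded algebra $\mathbf E$ of endomorphisms. Define $\mathbf S\to\mathbf E$ by the given action of $\bR_\mu^+$ and by $\sum_iy_i^r\mapsto\pi_r$ for $1\le r\le s$.

Since $\bH_\mu^+$ is free of finite rank over $\bR_\lambda^+$, the algebra $\mathbf E$ is finite and torsion-free over $\bR_\lambda^+$. So each minimal prime $\mathfrak p$ of $\mathbf E$ is the kernel of a joint eigenvalue on the geometric generic fiber of $\bH_\mu^+$. This eigenvalue is a $J$-dominant $\ell$-weight of the generic fiber of $V(\lambda)$. The $q$-character is multiplicative \cite{FR}, and the parameters $z_{k,\nu}$ are independent. By Theorem \ref{BN}, the eigenvalue is thus a product of monomials from Step 1, one for each $z_{k,\nu}$. Exactly $m_J(\mu)$ of the factors are not idle, so $s$ of them are idle.

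It follows that $\mathbf E/\mathfrak p$ embeds in $\K[z_{k,\nu}]$. The resulting map $\mathbf S\to\K[z_{k,\nu}]$ sends the $m_I(\lambda)$ variables of $\mathbf S$ to the $z_{k,\nu}$, up to order and powers of $q$. So $\mathbf E/\mathfrak p$ is finite over $\mathbf S$, and the product $e_{\mathbf S}$ of the variables of $\mathbf S$ is a nonzero multiple of $e_\lambda$ modulo $\mathfrak p$. As this holds for every $\mathfrak p$, the algebra $\mathbf E$ is finite over $\mathbf S$, and $e_{\mathbf S}$ and $e_\lambda$ generate ideals with the same radical.

\emph{Step 3: freeness.} Being free over $\bR_\lambda^+$, the module $\bH_\mu^+$ is Cohen--Macaulay of dimension $m_I(\lambda)$ over $\mathbf E$. It is finite over the graded polynomial ring $\mathbf S$ of the same dimension, and so it is graded free: $\bH_\mu^+\cong\mathbf S\otimes M_{\lambda\mu}$. Therefore
\[
\bH_\mu=\bH_\mu^+[e_{\mathbf S}^{-1}]\cong\bR_\mu\otimes\Lambda_s\otimes M_{\lambda\mu},\qquad
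\ch M_{\lambda\mu}=\frac{(\tau)_\mu(\tau)_s}{(\tau)_\lambda}\ch H_\mu(W(\lambda)).
\]
The isomorphism now follows from Corollary \ref{ACD}. The formulas follow from Corollary \ref{cor}(1) and (\ref{Cmult}) by regrouping the factorials.
\end{proof}

For $\lambda=m\varpi_i$ in type $A$, distinct $\mu$ have distinct central characters and $M_{\lambda\mu}=\K$. We then get a direct sum decomposition, in agreement with \cite{Nak}.

\subsection{Classification}

An \emph{extremal filtration} of a graded $\bU_J$-module is a finite filtration whose quotients are direct sums of shifts of modules $V_J(\mu)$.

\begin{theorem}\label{class}
Let $\emptyset\ne J\subsetneq I$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Psi_J^*V(\lambda)$ has an extremal filtration for every dominant $\lambda$.
\item[(b)] $\Psi_J^*V(\varpi_i)$ has an extremal filtration for every $i\in I$.
\item[(c)] Every $J$-dominant conjugate $\nu$ of a fundamental weight has $m_J(\nu)\le1$.
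\item[(d)] $\g$ is of type $A$ and $J$ is connected, or $\g$ is of type $C_n$ $(n\ge2)$ and $J=\{l,\dots,n\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (d), one passes from $I$ to $J$ by removing one end node at a time. So (a) follows from Theorem \ref{AC}, with the diagram automorphism in type $A$. Clearly (a) implies (b).

Assume (b), and let $\nu$ be a $J$-dominant conjugate of $\varpi_i$. It is a weight of some $V_J(\mu)$ in the filtration, so $\mu-\nu$ is a sum of simple roots from $J$. The weight $\mu$ of $V(\varpi_i)$ is no longer than $\nu$, and $\nu$ is $J$-dominant. Hence $\mu=\nu$. Now $V(\varpi_i)$ has finite-dimensional graded pieces, whereas $\bR_\nu$ has infinite-dimensional ones if $m_J(\nu)\ge2$. This proves (c).

Assume (c). If $J$ is disconnected, there is a path $j,k_1,\dots,k_r,j'$ with distinct $j,j'\in J$ and all $k_a\notin J$. The weight $s_{k_r}\cdots s_{k_1}\varpi_{k_1}$ is $J$-dominant and is positive on both $\alpha_j^\vee$ and $\alpha_{j'}^\vee$, contrary to (c). So $J$ is connected.

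Suppose that $J$ is of type $A$. Its fundamental weights are minuscule, so $|\langle\alpha_j^\vee,w\varpi_i\rangle|\le1$ for all $j\in J$, $i\in I$ and all $w$ in the Weyl group. Thus the dominant coroot conjugate to $\alpha_j^\vee$ has all its coefficients equal to $1$. This happens only if $\g$ is of type $A$, or if $\g$ is of type $C_n$ and $j=n$.

Otherwise $J$ contains a trivalent node or a double bond. Let $i_0\notin J$ be adjacent to $J$, and let $i_0,i_1,\dots,i_r$ be the path to the trivalent node or to the nearer end of the double bond. All its bonds are simple, so
\[
\nu=s_{i_0}\cdots s_{i_r}\varpi_{i_r}=\varpi_{i_r}-\alpha_{i_0}-\dots-\alpha_{i_r}.
\]
This weight vanishes on $\alpha_{i_1}^\vee,\dots,\alpha_{i_r}^\vee$ and is $J$-dominant. If $i_r$ is trivalent, or is the long end of the double bond, then $m_J(\nu)\ge2$. Hence $J$ has a double bond, and every node adjacent to $J$ lies on its short side. This leaves $\g=C_n$ with $J=\{l,\dots,n\}$, and $\g=F_4$ with $J=\{1,2,3\}$. In the latter case, $s_4s_3s_2\varpi_2=\varpi_2-\alpha_2-2\alpha_3-2\alpha_4$ takes the values $1,1,0$ on $\alpha_1^\vee,\alpha_2^\vee,\alpha_3^\vee$, contrary to (c). This proves (d).
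\end{proof}

\begin{remark}\label{typeB}
Corollary \ref{ACD} has no analogue for $B_n\supset B_{n-1}$ with $n\ge3$. Take $\lambda=\varpi_{n-1}$ and its conjugate $\mu=\varepsilon_2+\dots+\varepsilon_n$. Then $V_J(\mu)\otimes_{\bR_\mu}\bH_\mu$ has rank $4^{n-1}=\sum_{l<n}\binom{2n-1}{l}$ over $\bR_\lambda$. On the other hand, $W(\lambda)\cong\bigoplus_j\bigwedge^{n-1-2j}\C^{2n+1}$ over $\g$ (see \cite{Fou}). So the part of $V(\lambda)$ with the central character of $\mu$ has the smaller rank $\sum_j\bigl(\binom{2n-1}{n-1-2j}+\binom{2n-1}{n-3-2j}\bigr)$.
\end{remark}

\begin{thebibliography}{GRW}
\bibitem[Akh]{Akh} D. Akhiezer, Equivariant completions of homogeneous algebraic varieties by homogeneous divisors, Ann. Global Anal. Geom. 1 (1983).
\bibitem[BN]{BN} J. Beck and H. Nakajima, Crystal bases and two-sided cells of quantum affine algebras, Duke Math. J. 123 (2004).
\bibitem[Bri]{Bri} M. Brion, On spherical varieties of rank one, CMS Conf. Proc. 10 (1989).
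\bibitem[BLV]{BLV} M. Brion, D. Luna and Th. Vust, Espaces homog\`enes sph\'eriques, Invent. Math. 84 (1986).
\bibitem[CI]{CI} V. Chari and B. Ion, BGG reciprocity for current algebras, Compos. Math. 151 (2015).
\bibitem[CL]{CL} V. Chari and S. Loktev, Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$, Adv. Math. 207 (2006).
\bibitem[CP]{CP} V. Chari and A. Pressley, Weyl modules for classical and quantum affine algebras, Represent. Theory 5 (2001).
\bibitem[Don]{Don} S. Donkin, Rational representations of algebraic groups, Lecture Notes in Math. 1140, Springer, 1985.
\bibitem[FKM]{FKM} E. Feigin, A. Khoroshkin and I. Makedonskyi, Peter--Weyl, Howe and Schur--Weyl theorems for current groups, arXiv:1906.03290.
\bibitem[Fou]{Fou} G. Fourier, Weyl modules and Levi subalgebras, arXiv:1212.6505.
\bibitem[FL]{FL} G. Fourier and P. Littelmann, Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions, Adv. Math. 211 (2007).
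\bibitem[FM]{FM} E. Frenkel and E. Mukhin, Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras, Comm. Math. Phys. 216 (2001).
\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras, Contemp. Math. 248 (1999).
\bibitem[GW]{GW} R. Goodman and N. Wallach, Symmetry, representations, and invariants, Grad. Texts in Math. 255, Springer, 2009.
\bibitem[Gro]{Gro} F. Grosshans, Contractions of the actions of reductive algebraic groups in arbitrary characteristic, Invent. Math. 107 (1992).
\bibitem[GRW]{GRW} N. Guay, V. Regelskis and C. Wendlandt, Equivalences between three presentations of orthogonal and symplectic Yangians, Lett. Math. Phys. 109 (2019).
\bibitem[Ka1]{Kas1} M. Kashiwara, Crystal bases of modified quantized enveloping algebra, Duke Math. J. 73 (1994).
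\bibitem[Ka2]{Kas2} M. Kashiwara, On level-zero representations of quantized affine algebras, Duke Math. J. 112 (2002).
\bibitem[Kho]{Kho} A. Khoroshkin, Highest weight categories and Macdonald polynomials, arXiv:1312.7053.
\bibitem[Kle]{Kle} A. Kleshchev, Affine highest weight categories and affine quasihereditary algebras, Proc. Lond. Math. Soc. 110 (2015).
\bibitem[Kno]{Kno} F. Knop, The asymptotic behavior of invariant collective motion, Invent. Math. 116 (1994).
\bibitem[KS]{KS} A. Kuniba and J. Suzuki, Analytic Bethe ansatz for fundamental representations of Yangians, Comm. Math. Phys. 173 (1995).
\bibitem[LSS]{LSS} A. Linshaw, G. Schwarz and B. Song, Jet schemes and invariant theory, Ann. Inst. Fourier 65 (2015).
\bibitem[Mat]{Mat} O. Mathieu, Filtrations of $G$-modules, Ann. Sci. \'Ecole Norm. Sup. 23 (1990).
\bibitem[NN]{NN} W. Nakai and T. Nakanishi, Paths, tableaux and $q$-characters of quantum affine algebras: the $C_n$ case, J. Phys. A 39 (2006).
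\bibitem[Nak]{Nak} S. Nakaoka, Branching rules for level-zero extremal weight modules from $U_q(\widehat{\mathfrak{sl}}_{n+1})$ to $U_q(\widehat{\mathfrak{sl}}_n)$, arXiv:2501.11559.
\bibitem[Nao]{Nao} K. Naoi, Weyl modules, Demazure modules and finite crystals for non-simply laced type, Adv. Math. 229 (2012).
\bibitem[Pop]{Pop} V. Popov, Contractions of actions of reductive algebraic groups, Mat. Sb. 130 (1986).
\bibitem[Rav]{Rav} B. Ravinder, Bases for local Weyl modules in type $C$, arXiv:1809.07065.
\bibitem[Yac]{Yac} O. Yacobi, An analysis of the multiplicity spaces in branching of symplectic groups, Selecta Math. 16 (2010).
\end{thebibliography}

\end{document}
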